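\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Irrational nef rays]{Irrational nef rays of surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study irrational nef classes $R$ with $R^2=0$ on a smooth projective
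surface $X$ over the algebraic closure of a finite field.
In Theorem~\ref{main} we prove that, if $K_X.R\le 0$, the ray of $R$ is
a limit of translates of an ample ray under automorphisms of $X$.
If moreover $R$ is quadratic, it is an eigenvector of an automorphism,
and its conjugate ray is nef.
Consequently, $X$ has an automorphism of positive entropy if and only if
its nef cone contains an irrational ray with $R^2=0$ and $K_X.R\le0$.
These statements fail in characteristic $0$.
We apply them to the rationality of Seshadri constants and Waldschmidt
constants. The case $K_X.R>0$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective surface over an algebraically closed field.
The nef cone of $X$ is locally rational polyhedral at every class of
positive self-intersection. Hence an irrational extremal ray, or an
irrational Seshadri constant, always comes from a nef class $R$ with
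$R^2=0$.

Automorphisms are the classical source of such classes. If $g\in\Aut(X)$
has positive entropy, the leading eigenvector $R$ of $g^*$ is nef and
irrational, and $R^2=K_X.R=0$. For complex K3 surfaces, the results of
Sterk~\cite{St} and Kov\'acs~\cite{Ko} show conversely that irrational rays
are accounted for by automorphisms. Totaro~\cite{To} extended the cone
theorem behind this fact to klt Calabi--Yau pairs. There is no such
converse for arbitrary complex surfaces. On the blow-up of $\pp^2$ at ten
very general points, the whole positive cone of $K_X^\perp$ is nef
(de Fernex~\cite{dF}), while the automorphism group is trivial
(Hirschowitz~\cite{Hi}). Rational surfaces can have more automorphisms in
positive characteristic; see Harbourne~\cite{Ha} and
Cantat--Dolgachev~\cite{CD}.

Irrational Seshadri constants on surfaces were found only recently
(\cite{LU}, \cite{MMSZ}, \cite{OA}). These constructions use very general
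points, so they leave open whether irrational Seshadri constants occur on
surfaces over $\fbar$. The starting point of Laface--Ugaglia~\cite{LU} is
a nef class $R$ with coefficients in $\qq(\sqrt5)$ which has the following
two properties:
\begin{itemize}
\item[(I)] $R^2=K_X.R=0$,
\item[(II)] the Galois conjugate of $R$ is not nef.
\end{itemize}

In this paper we treat all irrational nef classes with $R^2=0$ and
$K_X.R\le0$ over $\fbar$, with no hypothesis on the surface. They all come
from automorphisms, and (I) and (II) never hold together. We do not settle
the question on Seshadri constants in full: our method gives no information
on a class with $K_X.R>0$, unless it is related to one with $K_X.R\le 0$ as
in Corollary~\ref{seshadri}.

\vspace{2mm}

We now fix the notation and give the exact statements.

Let $N(X)$ be the lattice of divisors modulo numerical equivalence, and fix
an ample class $A$. We put
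\[
\cP=\{x\in N(X)_\rr \mid x^2>0,\ x.A>0\}
\]
and denote its closure by $\overline{\cP}$. For $0\neq R\in N(X)_\rr$, let
$\Lambda(R)$ be the smallest primitive sublattice of $N(X)$ whose real span
contains $R$. We call $R$ \emph{irrational} if $\Lambda(R)$ has rank at
least $2$. A class $R\in\overline{\cP}$ with $R^2=0$ is called
\emph{quadratic} if this rank is exactly $2$. In that case
$\Lambda(R)_\rr\cap\overline{\cP}$ contains just one other isotropic ray
(Lemma~\ref{lattice}), which we call the \emph{conjugate ray}. An
automorphism $g$ has \emph{positive entropy} if the spectral radius of
$g^*$ on $N(X)_\rr$ is greater than $1$.

\begin{Theorem}\label{main}
Let $X$ be a smooth projective surface and $R\in N(X)_\rr$. Assume that
\begin{itemize}
\item[(i)] the base field is $\fbar$,
\item[(ii)] $R$ is nef and irrational, and $R^2=0$,
\item[(iii)] $K_X.R\le0$.
\end{itemize}
Then $K_X.R=0$, and we have the following.
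\begin{itemize}
\item[(1)] There exist $g_n\in\Aut(X)$ and real numbers $a_n>0$ such that
$a_ng_n^*A$ converges to $R$.
\item[(2)] $X$ has an automorphism of positive entropy.
\item[(3)] If $R$ is quadratic, then $g^*R=\lambda R$ for some
$g\in\Aut(X)$ and $\lambda>1$, and the conjugate ray is nef.
\end{itemize}
\end{Theorem}

In Section~\ref{sec2} we approximate $R$ by integral classes of one fixed
self-intersection which are close to nef classes.

In Section~\ref{sec3} we prove Theorem~\ref{main}. We show that these
classes define birational maps of bounded degree, by a count of sections of
the kind used by Matsusaka--Mumford~\cite{MM}. Over a finite field there are
only finitely many possible images, and coincidences among them produce
automorphisms. The idea of obtaining maps from such a finiteness statement
is due to Tate~\cite{Ta}, who used it for abelian varieties.

In Section~\ref{sec4} we deduce a criterion for the existence of an
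automorphism of positive entropy, and rationality statements for Seshadri
constants and Waldschmidt constants.

In Section~\ref{sec5} we show that the class of Laface--Ugaglia, on a
surface over a number field, ceases to be nef at every prime of good
reduction. For earlier examples in which nefness is lost under
specialization, see Langer~\cite{La} and Lesieutre~\cite{Le}.

\section{Irrational rays and almost nef classes}\label{sec2}

In this section the base field is an arbitrary algebraically closed field,
and we write $K=K_X$.

By the Hodge index theorem, the rays in $\cP$ form a hyperbolic space whose
distance is given by
\[
\cosh\dist(x,y)=\frac{x.y}{\sqrt{x^2\,y^2}} .
\]
We shall often use the following consequence of the same theorem. If
$H\in\cP$, only finitely many $M\in N(X)$ have $|M.H|$ bounded above and
$M^2$ bounded below by given constants.

\begin{Lemma}\label{compare}
Let $x,y\in\cP$ with $x^2=y^2$, and put $r=\dist(x,y)$. Then
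$x.z\le e^r\,y.z$ for every $z\in\overline{\cP}$.
\end{Lemma}

\begin{proof}
The class $e^ry-x$ has square $(e^{2r}-2e^r\cosh r+1)y^2=0$, and its
intersection with $y$ is $(e^r-\cosh r)y^2\ge0$. Hence it belongs to
$\overline{\cP}$, and its intersection with $z$ is non-negative.
\end{proof}

For the remainder of this section, $R$ is an irrational nef class with
$R^2=0$, and $\Lambda=\Lambda(R)$.

\begin{Lemma}\label{lattice}
\begin{itemize}
\item[(1)] If $C\in N(X)$ and $C.R=0$, then $C$ is orthogonal to $\Lambda$.
\item[(2)] The intersection form on $\Lambda$ is non-degenerate, and
$\Lambda\cap\cP\neq\emptyset$.
\item[(3)] $\Lambda_\rr\cap\cP$ contains a nef class.
\item[(4)] $K.R\ge0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) The subspace $C^\perp$ is rational and contains $R$.

(2) Suppose that $\Lambda$ is negative semidefinite. Then $R$ lies in its
radical. The radical is a rational subspace, and it has dimension at most
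$1$ by the Hodge index theorem. This contradicts the irrationality of $R$.
Hence there is $M\in\Lambda\cap\cP$. Since $M^\perp$ is negative definite,
$\Lambda$ is non-degenerate.

(3) The class $M$ is big by the Riemann--Roch theorem, so only finitely
many irreducible curves $C$ satisfy $M.C<0$. By (1), each of them has
$R.C>0$. Therefore $M+tR$ is nef for $t\gg0$.

(4) Assume $K.R<0$. By (2), we can choose $v\in\Lambda_\rr$ with
$K.R/4<v.R<0$. Since $R$ lies in no proper rational subspace of
$\Lambda_\rr$, Kronecker's theorem gives $t_n\to\infty$ and $v_n\to v$ such
that $D_n=t_nR+v_n$ belongs to $\Lambda$. We have
\[
\chi(\mathcal O_X(D_n))=\frac{t_n}{2}\,(2v_n.R-K.R)+O(1),
\]
which tends to $+\infty$. For $n\gg0$ we have $(K-D_n).A<0$, and so
$h^2(D_n)=0$. Thus $D_n$ is effective and $D_n.R=v_n.R<0$. This is
impossible because $R$ is nef.
\end{proof}

From now on we put $c=1.01$.

\begin{Definition}\label{almost}
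A class $M\in N(X)\cap\cP$ is \emph{almost nef} if $K.M=0$ and there is a
nef class $x\in\cP$ such that $K.x=0$ and $\dist(M,x)\le\log c$.
\end{Definition}

Fix a nef class $x_0\in\Lambda_\rr\cap\cP$ with $x_0^2=1$. For $t\ge0$ we
set
\begin{equation}\label{geodesic}
x(t)=\frac{x_0+tR}{\sqrt{1+2t\,x_0.R}} .
\end{equation}
This is a nef class of square $1$, and its ray tends to the ray of $R$ as
$t\to\infty$.

\begin{Proposition}\label{recurrence}
Suppose $K.R=0$. Then there exist an integer $d>0$, real numbers
$t_n\to\infty$ and classes $M_n\in\Lambda\cap\cP$ such that $M_n^2=d$ and
$\dist(M_n,x(t_n))\le\log c$. In particular, each $M_n$ is almost nef.
\end{Proposition}

\begin{proof}
We use the standard majorants of reduction theory. The form
\[
q_t(v)=2\,(v.x(t))^2-v^2
\]
on $\Lambda_\rr$ is positive definite. Its determinant on $\Lambda$ does
not depend on $t$, and
\begin{equation}\label{CS}
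(v.w)^2\le q_t(v)\,q_t(w)
\end{equation}
holds for all $v,w\in\Lambda_\rr$.

We claim that $q_t\ge1$ on $\Lambda\setminus\{0\}$ for arbitrarily large
$t$. If $v,w\in\Lambda$ satisfy $q_t(v)<1$ and $q_t(w)<1$, then
$v^2=w^2=v.w=0$ by (\ref{CS}), so $v$ and $w$ are proportional. Thus a
primitive vector with $q_t<1$ is unique up to sign. The condition
$q_t(v)<1$ is open in $t$. Hence, if the claim were false, a single vector
$v\ne0$ would satisfy it for all large $t$. Then $v^2=0$ and $v.x(t)$ is
bounded, which forces $v.R=0$ by (\ref{geodesic}). This contradicts
Lemma~\ref{lattice} (1) and (2).

Choose $t_n\to\infty$ as in the claim. By Hermite's reduction theorem,
$\Lambda$ has a basis $v_{n,1},\dots,v_{n,r}$ on which $q_{t_n}$ is bounded
independently of $n$. By (\ref{CS}), the integers $v_{n,i}.v_{n,j}$ and the
real numbers $v_{n,i}.x(t_n)$ are bounded. Passing to a subsequence, we may
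assume that $v_{n,i}.v_{n,j}$ does not depend on $n$. Then
$v_{1,i}\mapsto v_{n,i}$ defines an isometry $\gamma_n$ of $\Lambda$, and
the vectors $\gamma_n^{-1}x(t_n)$ are bounded. We may assume that they
converge to a vector $y$, which satisfies $y^2=1$.

Choose $M\in\Lambda$ whose ray is so close to that of $y$ that $d=M^2>0$
and
\[
0<M.y<\sqrt d\,\cosh(\log c).
\]
Put $M_n=\gamma_nM$. Then $M_n^2=d$, and $M_n.x(t_n)$ tends to $M.y$. Hence
$M_n\in\cP$ and $\dist(M_n,x(t_n))\le\log c$ for $n\gg0$. Finally, $K$ is
orthogonal to $\Lambda$ by Lemma~\ref{lattice} (1).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

The assumption on the base field enters only through the next proposition.

\begin{Proposition}\label{orbits}
Let $X$ be a smooth projective surface over $\fbar$, and let $d$ be a
positive integer. Then the almost nef classes $M$ with $M^2=d$ form
finitely many orbits under $\Aut(X)$.
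\end{Proposition}

Its proof needs two lemmas.

\begin{Lemma}\label{birational}
Let $X$ be a smooth projective surface over an algebraically closed field
$k$, and let $d$ be a positive integer. There is an integer $\ell>0$,
depending only on $d$ and $\chi=\chi(\mathcal O_X)$, with the following
property. If the class of a divisor $M$ is almost nef and $M^2=d$, then
$|\ell M|$ maps $X$ birationally onto its image, and its moving part $H$
satisfies
\[
H^2\le c^2\ell^2d,\qquad H.M\le c^2\ell d .
\]
\end{Lemma}

\begin{proof}
Take $x$ as in Definition~\ref{almost}, normalized by $x^2=d$. For $j>0$ we
have $(K-jM).x<0$, and so $h^2(jM)=0$. Hence
\begin{equation}\label{lower}
h^0(jM)\ge\frac{j^2d}{2}+\chi .
\end{equation}
Whenever $|jM|\neq\emptyset$, let $H_j$ be its moving part, which is nef.
Since $x$ is nef, Lemma~\ref{compare} gives $H_j.x\le jM.x\le cjd$. By the
Hodge index theorem and Lemma~\ref{compare} again, we get
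\begin{equation}\label{moving}
H_j^2\le c^2j^2d,\qquad H_j.M\le c^2jd .
\end{equation}
It remains to prove birationality.

Fix $j\ge3$, depending only on $d$ and $\chi$, such that
$j^2d/2+\chi-2\ge0.45\,j^2d$. Let $\phi:X\dashrightarrow\pp^N$ be the map
given by $|jM|$. Then $N-1\ge0.45\,j^2d$.

Suppose that the image of $\phi$ is a curve. Its degree is at least $N$, so
$H_j\equiv aF$ with $a\ge N$ and a non-zero nef class $F\in N(X)$. Since
$M\in\cP$, the integer $M.F$ is positive. By (\ref{moving}) we get
$N\le c^2jd$, which is impossible because $0.45\,j>c^2$.

Thus the image is a surface. Let $Y$ be its normalization, and let $h$ be
the pull-back to $Y$ of the hyperplane class. Let $\mu:X'\to X$ resolve the
base points of $|H_j|$, and let $e$ be the degree of the induced morphism
$\psi:X'\to Y$. We have $\mu_*\psi^*h\equiv H_j$ and
\[
h^2\ge N-1\ge0.45\,j^2d,\qquad e\,h^2\le H_j^2\le c^2j^2d .
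\]
Therefore $e\le2$.

Let $\ell=ij$ be a multiple of $j$, and suppose that $|\ell M|$ is not
birational. The ratios of its sections generate a proper subfield of $k(X)$
containing $k(Y)$. Hence $e=2$, and this subfield is $k(Y)$. Fix
$D\in|jM|$. Every rational function $f$ with $\Div_X(f)+iD\ge0$ then lies
in $k(Y)$. Pulling this inequality back to $X'$ and pushing it forward to
$Y$, we obtain $2\Div_Y(f)+i\,\psi_*\mu^*D\ge0$. Consequently
\[
h^0(X,\ell M)\le h^0(Y,G),\qquad\text{where}\quad
G=\Bigl\lfloor\frac i2\,\psi_*\mu^*D\Bigr\rfloor .
\]
Put $b=G.h$. By the projection formula and (\ref{moving}),
\[
0\le b\le\frac{\ell}{2}\,M.H_j\le\frac{c^2\ell jd}{2}.
\]

The map $Y\to\pp^N$ is finite and birational onto its image. By Bertini's
theorem, the inverse image $C$ of a general hyperplane is an integral curve
contained in the smooth locus of $Y$. A line bundle of degree $a\ge0$ on
$C$ has at most $a+1$ independent sections, and $h^0(Y,G-sC)=0$ if
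$b-sh^2<0$. Restricting $G,\ G-C,\ G-2C,\dots$ to $C$, we get
\[
h^0(Y,G)\le\sum_{0\le s\le b/h^2}(b-sh^2+1)\le\frac{b^2}{2h^2}+2b+1 .
\]
Since $c^4/3.6<0.3$, it follows that
\[
h^0(X,\ell M)\le0.3\,\ell^2d+c^2\ell jd+1 .
\]
This contradicts (\ref{lower}) as soon as $\ell$ exceeds a bound depending
only on $d$ and $\chi$.
\end{proof}

\begin{Lemma}\label{finite}
Let $X$ be a smooth projective surface over $\fbar$ with a fixed model over
$\fq$, and let $\delta$ be a positive integer. Consider the divisors $D$
defined over $\fq$ such that $|D|$ maps $X$ birationally onto its image and
the moving part $H$ of $|D|$ satisfies $H^2\le\delta$. Then the classes of
these moving parts lie in finitely many orbits under $\Aut(X)$.
\end{Lemma}

\begin{proof}
The image of $X$ is a non-degenerate surface $Y\subset\pp^N$ defined over
$\fq$. Its degree is at most $\delta$, and so $N\le\delta+1$. Such a
surface is cut out set-theoretically by the forms of degree $\delta$ in its
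ideal, and the space of these forms is defined over $\fq$. Hence there are
only finitely many possibilities for $Y$.

Let $\mu:X'\to X$ be obtained by successively blowing up the base points of
$|H|$. It is defined over $\fq$, and so is the induced birational morphism
$X'\to Y$. The hyperplane class pulls back to
\[
H'=\mu^*H-\sum_i m_iE_i ,
\]
where the $E_i$ are the total transforms of the exceptional curves over
$\fbar$, $m_i\ge1$ and $\sum m_i^2=H^2-H'^2\le\delta$. In particular, there
are at most $\delta$ blow-ups, and the geometric Picard number of $X'$ is
at most $\rho(X)+\delta$.

The morphism $X'\to Y$ factors through the minimal resolution
$\widetilde Y$ of the normalization of $Y$. Over $\fq$, the morphism
$X'\to\widetilde Y$ is a composite of blow-ups at closed points whose
degrees have sum at most $\rho(X)+\delta$. A surface over $\fq$ has only
finitely many closed points of bounded degree. Therefore the pairs
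$(X',H')$ fall into finitely many isomorphism classes.

Fix one such pair, and work over $\fbar$. Every irreducible curve $\Gamma$
contracted by $\mu$ satisfies
\[
0\le H'.\Gamma\le\max_i m_i\le\delta,\qquad -\delta\le\Gamma^2<0 .
\]
Since $H'^2>0$, only finitely many classes satisfy these inequalities. An
irreducible curve of negative self-intersection is determined by its class.
Hence there are finitely many possibilities for the set of curves
contracted by $\mu$. Two birational morphisms $X'\to X$ contracting the
same curves differ by an automorphism of $X$. Since $H=\mu_*H'$, the
assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{orbits}]
Choose a model of $X$ over a finite field $\fq$ such that $N(X)$ is
generated by divisors defined over $\fq$. We represent each almost nef
class $M$ of square $d$ by such a divisor. Take $\ell$ as in
Lemma~\ref{birational}, and let $H$ be the moving part of $|\ell M|$. By
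Lemma~\ref{finite}, after applying an automorphism to the pair of classes
$(M,H)$, we may assume that $H$ belongs to a fixed finite subset of $\cP$.
The conditions $M^2=d$ and $0<M.H\le c^2\ell d$ then leave finitely many
possibilities for $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lattice} (4), we have $K.R=0$. Take $t_n$ and $M_n$ as in
Proposition~\ref{recurrence}. By Proposition~\ref{orbits}, after passing to
a subsequence, we have $M_n=g_n^*M$ for a fixed class $M$ and some
$g_n\in\Aut(X)$.

(1) We have
\[
\dist(g_n^*A,x(t_n))\le\dist(A,M)+\log c .
\]
The rays of the classes $x(t_n)$ tend to the boundary point $R$ of the
hyperbolic space. A sequence at bounded distance from them has the same
limit.

(2) The image $G$ of $\Aut(X)$ in the orthogonal group of $N(X)$ acts
discretely on the hyperbolic space. Its loxodromic elements are those of
spectral radius greater than $1$. A discrete group of hyperbolic isometries
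without loxodromic elements fixes a point of the space or of its boundary
(see \cite[Chapters 5 and 12]{Ra}).

Suppose that (2) is false. Then $G$ preserves the ray of some non-zero
$z\in\overline{\cP}$. It fixes $z$ itself, since all its elements have
spectral radius $1$. Thus $M_n.z=M.z$ is a positive constant. By
Lemma~\ref{compare}, the numbers $x(t_n).z$ lie between two positive
constants. On the other hand, (\ref{geodesic}) shows that $x(t).z$ tends to
$\infty$ if $R.z>0$, and to $0$ if $R.z=0$. This is a contradiction.

(3) Let $R'$ span the conjugate ray. The lattice $\Lambda$ is indefinite of
rank $2$, and its isotropic lines are irrational. By the theory of Pell's
equation, it has an isometry $w$ with $wR=\tau R$ and $wR'=\tau^{-1}R'$ for
some $\tau>1$. Choose $L\in\Lambda$ in the open cone spanned by $x_0$ and
$R$. For $n\ge0$, the class $L_n=w^nL$ lies in the cone spanned by $L$ and
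$R$, so it is nef. Moreover $K.L_n=0$ and $L_n^2=L^2>0$.

By Proposition~\ref{orbits}, there are a class $B$ and, for infinitely many
$n$, elements $\sigma_n\in G$ with $\sigma_nL_n=B$. The classes
$\sigma_nL_{n+1}$ have square $L^2$, and their intersection with $B$ is
$L.wL$. Hence they take finitely many values. We can therefore find $m<n$
such that $\sigma=\sigma_n^{-1}\sigma_m$ satisfies
\[
\sigma L_m=L_n,\qquad \sigma L_{m+1}=L_{n+1}.
\]
Since $L_m$ and $L_{m+1}$ span $\Lambda_\rr$, the element $\sigma$ acts on
$\Lambda_\rr$ as $w^{n-m}$. Thus $\sigma R=\lambda R$ with
$\lambda=\tau^{n-m}>1$. The classes $\lambda^{-i}\sigma^{-i}L$ are nef, and
they converge to a positive multiple of $R'$ as $i\to\infty$. Hence $R'$ is
nef.
\end{proof}

\section{Entropy, Seshadri constants and Waldschmidt constants}\label{sec4}

In this section the base field is $\fbar$. We first observe that the nef
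cone, the intersection form and the canonical class detect positive
entropy.

\begin{Corollary}\label{entropy}
A smooth projective surface $X$ has an automorphism of positive entropy if
and only if it has an irrational nef class $R$ with $R^2=0$ and
$K_X.R\le0$.
\end{Corollary}

\begin{proof}
One implication is Theorem~\ref{main} (2). Conversely, suppose that $g^*$
has spectral radius $\lambda>1$. Then $\lambda^{-n}(g^*)^nA$ converges to a
non-zero nef eigenvector $R$ with eigenvalue $\lambda$. Since $g^*$
preserves $K_X$ and the intersection form, we have $R^2=K_X.R=0$. The
number $\lambda$ is an algebraic unit greater than $1$, so it is
irrational. Hence $R$ is irrational.
\end{proof}

Let $Y$ be a normal projective surface, $L$ an ample Cartier divisor, and
$\mathfrak a\subsetneq\mathcal O_Y$ an ideal sheaf of finite colength.
Choose a resolution $\pi:X\to Y$ with
$\mathfrak a\mathcal O_X=\mathcal O_X(-E)$. The Seshadri constant of $L$
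along $\mathfrak a$ is
\[
\varepsilon=\sup\{t\ge0\mid \pi^*L-tE\ \text{is nef}\}.
\]
We put $D=\pi^*L-\varepsilon E$.

\begin{Corollary}\label{seshadri}
The number $\varepsilon$ is rational in each of the following cases.
\begin{itemize}
\item[(1)] There are surjective morphisms $f:Z\to X$ and $g:Z\to S$ of
smooth projective surfaces and a class $R\in N(S)_\rr$ such that
$f^*D=g^*R$ and $K_S.R\le0$.
\item[(2)] $K_Y.L\le0$, and $\mathfrak a$ is the ideal of finitely many
singular points at which $Y$ has rational singularities.
\end{itemize}
\end{Corollary}

\begin{proof}
(1) Suppose that $\varepsilon$ is irrational. If $D^2>0$, we write $D$ as
the sum of an ample class and an effective $\rr$-divisor. Only the
components of the latter can be negative on classes close to $D$, and so
$\varepsilon$ would be rational. Hence $D^2=0$, and $D$ is quadratic. Its
conjugate ray is spanned by $\pi^*L+\varepsilon E$, which is not nef
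because $E^2<0$.

The maps $f^*$ and $g^*$ are injective and defined over $\qq$. They
multiply the intersection forms by positive integers, and a class is nef if
and only if its pull-back is. Therefore $R$ is a quadratic nef class whose
conjugate ray is not nef. This contradicts Theorem~\ref{main} (3).

(2) The maximal ideal of a rational surface singularity becomes invertible
on the minimal resolution (Artin~\cite{Ar}). Hence we may take $\pi$ to be
the minimal resolution. Then $K_X.E\ge0$, and so $K_X.D\le0$. Now apply (1)
with $Z=S=X$.
\end{proof}

Next, let $P_1,\dots,P_r$ be distinct points of $\pp^2$ and
$I=\bigcap_iI(P_i)^{m_i}$ with $m_i>0$. We denote by $\alpha(I^{(n)})$ the
least degree of a non-zero form in the $n$th symbolic power of $I$. The
Waldschmidt constant of $I$ is
$\widehat\alpha(I)=\lim_n\alpha(I^{(n)})/n$.

\begin{Corollary}
Let $X$ be the blow-up of $\pp^2$ at $P_1,\dots,P_r$. Assume that $-K_X$ is
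pseudoeffective, which holds for instance if the points lie on a cubic. If
$X$ has no automorphism of positive entropy, then $\widehat\alpha(I)$ is
rational.
\end{Corollary}

\begin{proof}
Let $H$ be the class of a line and $E=\sum m_iE_i$, where $E_i$ is the
exceptional curve over $P_i$. The class $B=\widehat\alpha(I)H-E$ is
pseudoeffective and not big. Let $B=P+N$ be its Zariski decomposition. Then
$P^2=0$.

If $P=0$, then $B$ lies in the span of the components of $N$. This subspace
is rational and negative definite, so it does not contain $H$. Hence
$\widehat\alpha(I)$ is rational.

If $P\neq0$, then $K_X.P\le0$. By Corollary~\ref{entropy}, $P$ is a
positive multiple of an integral class $F$. We have $B.F=0$ and $H.F>0$,
and so $\widehat\alpha(I)=(E.F)/(H.F)$.
\end{proof}

\section{An example which is not nef at any prime of good reduction}\label{sec5}

Theorem~\ref{main} also restricts the behavior of nef classes under
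reduction modulo $p$.

\begin{Proposition}\label{reduction}
Let $\mathcal X$ be a smooth projective family of surfaces over a discrete
valuation ring with finite residue field. Let $R$ be a quadratic nef class
on the geometric generic fiber such that $K.R=0$ and the conjugate ray is
not nef. Then the specialization of $R$ to the geometric closed fiber is
big and not nef.
\end{Proposition}

\begin{proof}
Specialization embeds the lattice of the generic fiber isometrically into
that of the closed fiber. It preserves the canonical class, effective
classes and the class of a relatively ample divisor. Hence the
specialization $R_0$ is quadratic and orthogonal to $K$, and its conjugate
ray is negative on some effective class. By Theorem~\ref{main} (3), $R_0$
is not nef.

Since $R_0\in\overline{\cP}$, it is pseudoeffective. Its Zariski
decomposition $R_0=P+N$ has $N\neq0$, and $R_0^2=0$ gives $P^2=-N^2>0$.
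Thus $R_0$ is big.
\end{proof}

\begin{Example}
Let $\zeta$ be a primitive fifth root of unity. Let $X$ be the blow-up of
$\pp^1\times\pp^1$ over $\qq(\zeta)$ at the ten points
\[
(\zeta^i,\zeta^{3i}),\qquad(2\zeta^i,8\zeta^{3i})\qquad(0\le i\le4).
\]
Let $E$ be the sum of the exceptional curves. The ten points lie on the
curve $z=x^3$. We label the two ruling classes $H_1$ and $H_2$ so that the
strict transform of this curve has class $\Gamma=3H_1+H_2-E$. Put
\[
R=\frac{5-\sqrt5}{2}\,H_1+\frac{5+\sqrt5}{2}\,H_2-E .
\]
Laface--Ugaglia \cite[Section 1.1]{LU} proved that $R$ is nef in
characteristic $0$; our surface is the case $u=2$ of theirs.

Since $K_X=-2H_1-2H_2+E$, we have $R^2=K_X.R=0$. The conjugate ray is
spanned by the class $R'$ obtained by changing the sign of $\sqrt5$, and
$R'.\Gamma=-\sqrt5$. Thus Theorem~\ref{main} (3) is false over
$\overline{\qq}$.

The ten points remain distinct modulo every prime of $\qq(\zeta)$ not
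dividing $2\cdot5\cdot31$. By Proposition~\ref{reduction}, the reduction of
$R$ at each of these primes is big and not nef.
\end{Example}

\end{document}
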